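# A short proof of the quantum Dolbeault theorem for irreducible flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanisaki gave a new description of the Heckenberger–Kolb Dolbeault complex of a quantized irreducible flag manifold. He twisted it by an arbitrary equivariant vector bundle and identified its cohomology with derived induction. We prove these results directly, in the same generality, from three textbook facts about quantum groups. Forms are treated as multilinear maps and multiplied pointwise. The Leibniz rules then follow from $D^2=0$, and one coordinate identity replaces the theory of quantum homogeneous spaces.

## 1. Introduction

Heckenberger and Kolb [HK1, HK2] constructed the Dolbeault complex of a quantized irreducible flag manifold and showed that it has classical dimensions. In [HK3] they recovered it from a Bernstein–Gelfand–Gelfand resolution. Krähmer and Tucker-Simmons [KT] expressed the Dolbeault operator through a Koszul complex. Benner [B] described maximal prolongations by means of quadratic coalgebras. Carotenuto, Díaz García and Ó Buachalla [CDO] proved the Borel–Weil theorem for line bundles.

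Tanisaki [T] treated all equivariant bundles and all degrees. He showed that their Dolbeault cohomology is the derived induction of Andersen, Polo and Wen [APW]. His is the only earlier proof I know.

The theorem below is Tanisaki's. What is new is the proof, which makes the following replacements.

| In [T] | Here |
|---|---|
| An auxiliary calculus on $O_q(G)$, a double induction to untwist its product, and a separate Leibniz computation for bundles | One first-order identity and $D^2=0$ (§5.1) |
| Faithful flatness, Takeuchi's equivalence and its monoidal form, and a nondegeneracy theorem of Heckenberger and Kolb | The coordinate identity of Lemma 4 |
| A general formula for the maximal prolongation, followed by a dimension estimate | Differentiating one relation (§5.2) |
| Lusztig's root vectors, quoted structure results for the nilradical, and the theory of Koszul algebras | Lemmas 1–3 |

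As in [T], the last step uses the Koszul resolution. We prove both its exactness and the resulting vanishing on injective comodules.

## 2. The theorem

Let $G$ be a simply connected simple complex group with Lie algebra $\mathfrak g$, and let $q\in\mathbb C^\times$ not be a root of unity. The algebra $U=U_q(\mathfrak g)$ has the usual generators $e_i,f_i$ $(i\in I)$ and $k_\gamma$ ($\gamma$ in the root lattice). With $k_i=k_{\alpha_i}$, its coproduct is
$$\Delta e_i=e_i\otimes k_i+1\otimes e_i,\qquad \Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i,\qquad \Delta k_\gamma=k_\gamma\otimes k_\gamma .$$
Let $U^+$ be the subalgebra generated by the $e_i$. We omit summation signs in Sweedler notation.

Fix a simple root $\alpha_{i_0}$ with coefficient $1$ in the highest root. Put $J=I\setminus\{i_0\}$ and $e=e_{i_0}$. The quantized Levi and parabolic subalgebras are
$$K=\langle k_\gamma,e_j,f_j: j\in J\rangle,\qquad P=\langle K,e\rangle .$$
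The *degree* of a weight is its coefficient of $\alpha_{i_0}$. This makes $P$ a graded Hopf algebra with $P_0=K$. Let $\Xi$ be the set of roots of positive degree, and put $d=|\Xi|$. All roots in $\Xi$ have degree $1$.

A module is *integrable* if it is locally finite and is a sum of weight spaces with integral weights. The Hopf algebra $O=O_q(G)$ consists of the matrix coefficients of integrable $U$-modules. It is a $U$-module algebra under $u\varphi=\varphi_{(1)}\langle\varphi_{(2)},u\rangle$. The quantized flag manifold is the algebra of invariants $F=O^K$. It satisfies $\Delta F\subset O\otimes F$.

Comodules over the quantized coordinate algebra of the parabolic subgroup correspond to integrable left $P$-modules $V$. For such a $V$, put
$$\mathcal V=(O\otimes V)^K,\qquad \operatorname{Ind}V=(O\otimes V)^P .$$
The functors $R^r\operatorname{Ind}$ are derived in the category of integrable $P$-modules, which has enough injectives because it is a category of comodules.

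### The complex

Let $K$ act on $P$ by $h\triangleright x=h_{(2)}xS^{-1}(h_{(1)})$. Then
$$hx=(h_{(2)}\triangleright x)\,h_{(1)},\qquad h\triangleright(yx)=(h_{(2)}\triangleright y)(h_{(1)}\triangleright x).\tag{1}$$
Put $T=K\triangleright e$, and let $N=\bigoplus_n N_n$ be the subalgebra generated by $N_1=T$. By (1), reversed multiplication
$$\mu:T^{\otimes n}\to N_n,\qquad y_1\otimes\dots\otimes y_n\mapsto y_n\cdots y_1,$$
is $K$-linear. Let $R=\ker(\mu:T\otimes T\to N_2)$, and define
$$W_0=\mathbb C,\qquad W_1=T,\qquad W_n=\bigcap_{a+b=n-2}T^{\otimes a}\otimes R\otimes T^{\otimes b}.$$
These are $K$-modules, and $W_{n+r}\subset W_n\otimes W_r$.

For a $P$-module $M$, define $C^n(M)=\operatorname{Hom}_K(W_n,M)$. Define $D:C^n(M)\to C^{n+1}(M)$ by restricting to $W_{n+1}$ the formula
$$(D\theta)(w\otimes x)=(-1)^n\,x\,\theta(w)\qquad(w\in W_n,\ x\in T).$$
The map $D\theta$ is $K$-linear by (1). We have $D^2=0$, because $w\otimes x\otimes y\mapsto yx\,\theta(w)$ vanishes on $W_n\otimes R$.

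Put $\Omega=C(O)$. From now on $M=O\otimes V$, which is also a left $O$-module. The pointwise product
$$(\omega\theta)(w\otimes w')=\omega(w)\,\theta(w')\tag{2}$$
makes $\Omega$ a graded algebra with $\Omega^0=F$. It makes $C(M)$ an $\Omega$-module with $C^0(M)=\mathcal V$. The left coaction of $O$ on itself is multiplicative and commutes with the action of $U$. Hence all these spaces are left $O$-comodules, and $D$ and the products are comodule maps.

**Theorem** ([T, Theorems 5.4, 6.1, 6.2]). *Let $V$ be any integrable $P$-module.*

**(a)** *Multiplication $\Omega\otimes_F\mathcal V\to C(O\otimes V)$ is bijective, and $D$ is a flat connection: $D^2=0$ and*
$$D(\omega\theta)=D\omega\cdot\theta+(-1)^n\omega\cdot D\theta\qquad(\omega\in\Omega^n,\ \theta\in C(O\otimes V)).$$

**(b)** *$(\Omega,D)$ is a covariant differential graded algebra generated by $F$ and $DF$. It is the maximal prolongation of $D:F\to\Omega^1$, and it is the Heckenberger–Kolb Dolbeault complex.*

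**(c)** *For all $r\ge0$ there are natural isomorphisms of $O$-comodules*
$$H^r(\Omega\otimes_F\mathcal V,D)\cong R^r\operatorname{Ind}V .$$

Maximality means that for every differential graded algebra $\Omega'$ extending $D:F\to\Omega^1$, there is a unique morphism $\Omega\to\Omega'$ that is the identity in degrees $0$ and $1$. Section 6 translates our formulas into those of [T].

### The facts used

The following hold whenever $q$ is not a root of unity; see [J, Chapters 4–8] and [KS, Chapters 6–7].

- **(S1)** $U$ and $K$ have triangular decompositions, and $U^+$ has character $\prod_{\beta>0}(1-z^\beta)^{-1}$.
- **(S2)** Integrable $K$-modules are semisimple.
- **(S3)** For dominant $\lambda$ there is a finite-dimensional integrable $U$-module with a lowest weight vector of weight $-\lambda$ whose annihilator in $U^+$ is $\sum_iU^+e_i^{\langle\lambda,\alpha_i^\vee\rangle+1}$. The symmetric statement holds for highest weight $\lambda$ and the $f_i$.

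## 3. The algebra $N$

The first lemma is an instance of Radford's decomposition of a Hopf algebra with a projection [R].

**Lemma 1.** *We have $T\subset U^+$. For $x\in T$,*
$$\Delta x=1\otimes x+x'\otimes x'',\qquad x'\otimes x''\in T\otimes K,\tag{3}$$
*with a sum understood. Multiplication $N\otimes K\to P$ is bijective, and $N$ has character $\prod_{\beta\in\Xi}(1-z^\beta)^{-1}$.*

*Proof.* For $j\in J$ we have
$$f_j\triangleright e=[f_j,e]k_j=0,\qquad e_j\triangleright x=e_jx-(k_jxk_j^{-1})e_j .$$
The triangular decomposition of $K$ therefore gives $T\subset U^+$. Formula (3) follows from
$$\Delta(h\triangleright e)=1\otimes(h\triangleright e)+(h_{(2)}\triangleright e)\otimes h_{(3)}k_{i_0}S^{-1}(h_{(1)}).$$

By (1), $NK$ is a subalgebra, so $NK=P$. Similarly, the formula for $e_j\triangleright x$ gives $NU_0^+=U^+$, where $U_0^+=\langle e_j:j\in J\rangle$ is the degree zero part of $U^+$.

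Let $\pi:P\to K$ be the projection to degree zero. By (3), the algebra map $(\pi\otimes1)\Delta$ sends $uh$ to $h_{(1)}\otimes uh_{(2)}$ for $u\in N$, $h\in K$. Following it by $g\otimes p\mapsto pS^{-1}(g_{(2)})\otimes g_{(1)}$ returns $u\otimes h$. So multiplication is injective. In particular $U^+\cong N\otimes U_0^+$, and (S1) gives the character of $N$. ∎

Thus $\dim N_n=\binom{d+n-1}{n}$ and $\dim R=\binom d2$. Let $\operatorname{pr}:P\to N$ be the projection $uh\mapsto\varepsilon(h)u$.

List $\Xi=\{\beta_1,\dots,\beta_d\}$ by weakly increasing height, and choose a basis of $T$ with $x_i$ of weight $\beta_i$. The formula for $\Delta e_i$ shows that
$$x_j'\otimes x_j''\in x_j\otimes k_{\beta_j}+\sum_{i<j}x_i\otimes K.\tag{4}$$
Identify the word $(i_1,\dots,i_n)$ with $x_{i_1}\otimes\dots\otimes x_{i_n}$, and order words of equal length lexicographically. The *leading word* of a nonzero tensor is the largest word occurring in it. The number of leading words of a subspace equals its dimension.

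**Lemma 2.** *The leading words of $R$ are exactly the pairs $(l,i)$ with $l>i$. The weakly increasing words map under $\mu$ to a basis of $N$. Every other word is congruent modulo $\ker\mu$ to a combination of smaller weakly increasing words.*

*Proof.* Let $0\ne\rho=\sum\rho_{ij}\,x_i\otimes x_j\in R$. Apply $\Delta$ to $\sum\rho_{ij}x_jx_i=0$, take the part of bidegree $(1,1)$, and apply $1\otimes\operatorname{pr}$. By (1) and (3), this gives
$$\sum\rho_{ij}\bigl(x_i\otimes x_j+x_j'\otimes(x_j''\triangleright x_i)\bigr)=0 .$$
(This identity also appears in [T, Proposition 3.5], for a different purpose.)

Let $l$ be the largest index occurring in $\rho$, in either position. By (4), the coefficient of $x_l\otimes x_i$ gives
$$\rho_{li}=-q^{(\beta_l,\beta_i)}\rho_{il}\qquad\text{for all } i .$$
So $l$ occurs in the first position. Also $\rho_{ll}=0$, since $q$ is not a root of unity. The leading word of $\rho$ is therefore $(l,i)$ with $i<l$. All such pairs occur, because $\dim R=\binom d2$.

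Consequently any word with a descent can be rewritten, modulo $\ker\mu$, in terms of smaller words. So the weakly increasing words span $N_n$, and there are exactly $\dim N_n$ of them. ∎

Put $X_{n,m}=W_n\otimes N_m$. Define $\partial:X_{n,m}\to X_{n-1,m+1}$ by $w\otimes x\otimes u\mapsto w\otimes ux$, with $\partial=0$ for $n=0$. Then $\partial^2=0$. The next lemma is a special case of Priddy's theorem [P], which here reduces to a count.

**Lemma 3.** *We have $\dim W_n=\binom dn$, and $\partial$ is exact at $X_{n,m}$ unless $n=m=0$.*

*Proof.* For $n\ge1$, let $c(n,m)$ be the number of words
$$i_1>\dots>i_n\le i_{n+1}\le\dots\le i_{n+m},$$
and put $c(0,m)=0$. Concatenate a strictly decreasing word with a weakly increasing one and compare the two letters at the junction. This gives
$$\tbinom dn\dim N_m=c(n,m)+c(n+1,m-1)\qquad(m\ge1).\tag{5}$$

By Lemma 2, the leading words of $W_n$ are strictly decreasing. Suppose that $n\geq1$ and $\dim W_n=\binom dn$. Then every strictly decreasing word $A$ of length $n$ is the leading word of some $w_A\in W_n$.

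The space $T^{\otimes(n-1)}\otimes N_{m+1}$ has a basis of words whose last $m+1$ letters weakly increase. If $AB$ is counted by $c(n,m)$, then $\partial(w_A\otimes\mu(B))$ has leading word $AB$ in this basis, because rewriting only makes words smaller. So $\partial$ has rank at least $c(n,m)$ on $X_{n,m}$.

We now use induction. The dimension formula holds for $W_0$ and $W_1$. Assume it for $W_{n-1}$ and $W_n$. The maps entering and leaving $X_{n-1,m+1}$ then have ranks at least $c(n,m)$ and $c(n-1,m+1)$. By (5), these numbers add up to $\dim X_{n-1,m+1}$. Since $\partial^2=0$, both bounds are attained and the complex is exact there.

In particular $W_{n+1}=\ker(\partial|_{X_{n,1}})$ has dimension
$$d\tbinom dn-c(n,1)=c(n+1,0)=\tbinom d{n+1},$$
which completes the induction. Finally, $\partial$ is an inclusion on $X_{n,0}$ for $n\ge1$. ∎

## 4. Coordinates

Write $\Gamma(E)=\operatorname{Hom}_K(E,O)$ for a $K$-module $E$. In this section $E$ is a $K$-submodule of $N_1\oplus N_2$. For $b\in F$ we have $(h\triangleright u)b=hub$, so the map $u\mapsto ub$ belongs to $\Gamma(E)$.

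**Lemma 4.** *There are finitely many $b_i\in F$ and $t_i\in(O\otimes E)^K$ such that*
$$\sum_i(ub_i)\,t_i=1\otimes u\qquad\text{for all }u\in E.\tag{6}$$

*Proof.* We first show that evaluation $F\to E^*$ is surjective. Apply (S3) with $\lambda$ twice the fundamental weight at $i_0$. Let $v$ and $v'$ be the resulting highest and lowest weight vectors, of weights $\lambda$ and $-\lambda$. The vector $v\otimes v'$ is $K$-invariant, so its matrix coefficients lie in $F$. Since $Tv=0$, formula (3) gives $u(v\otimes v')=v\otimes uv'$ for $u\in N$.

If $u\in E$ pairs to zero with $F$, it follows that $u\in\sum_{j\in J}U^+e_j+U^+e^3$. As $u$ has degree at most $2$, it lies in $\sum_{j\in J}U^+e_j$. Hence $u=\operatorname{pr}(u)=0$, which proves surjectivity.

Choose $b^a\in F$ dual to a basis $u_a$ of $E$. For $b\in F$ we have the Maurer–Cartan identity (compare [W])
$$(ub_{(2)})\,S^{-1}(b_{(1)})=b_{(2)}S^{-1}(b_{(1)})\langle b_{(3)},u\rangle=\langle b,u\rangle1 .$$
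So (6) holds for the tensor
$$\sum_i b_i\otimes t_i=\sum_a b^a_{(2)}\otimes\bigl(S^{-1}(b^a_{(1)})\otimes u_a\bigr)\in F\otimes(O\otimes E).$$

It remains to make the $t_i$ invariant. Let $K$ act on $\operatorname{Hom}(E,O\otimes E)$ by
$$(h\theta)(u)=h_{(2)}\theta(S^{-1}(h_{(1)})\triangleright u).$$
This module is integrable, and $u\mapsto1\otimes u$ is an invariant element. For $b\in F$, the map $t\mapsto(u\mapsto(ub)t)$ is $K$-linear, because
$$h_{(2)}\bigl((S^{-1}(h_{(1)})ub)\,t\bigr)=\bigl(h_{(2)}S^{-1}(h_{(1)})ub\bigr)(h_{(3)}t)=(ub)(ht).$$
By (S2) we may project (6) onto invariants. This replaces each $t_i$ by its invariant component. ∎

**Corollary 5.** *For every $K$-module $Y$, the product (2) is a bijection*
$$\Gamma(E)\otimes_F\operatorname{Hom}_K(Y,M)\to\operatorname{Hom}_K(E\otimes Y,M).$$
*Every $\theta$ in the target has the form $\theta(u\otimes y)=\sum_i(ub_i)\,\theta_i(y)$ with $\theta_i\in\operatorname{Hom}_K(Y,M)$.*

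*Proof.* Let a hat denote left $O$-linear extension, so that $\hat\theta(\varphi\otimes u\otimes y)=\varphi\,\theta(u\otimes y)$. Put $\sigma_i(u)=ub_i$ and $\theta_i(y)=\hat\theta(t_i\otimes y)$. Each $\theta_i$ is $K$-linear because $t_i$ is invariant, and (6) gives $\theta=\sum\sigma_i\theta_i$.

If $\theta=\sigma\eta$ is a product, then $\theta_i=\hat\sigma(t_i)\eta$ with $\hat\sigma(t_i)\in F$. By (6) again,
$$\sum\sigma_i\otimes\theta_i=\sum\sigma_i\hat\sigma(t_i)\otimes\eta=\sigma\otimes\eta .$$
So $\theta\mapsto\sum\sigma_i\otimes\theta_i$ is a two-sided inverse. ∎

## 5. Proof of the theorem

### 5.1. Part (a)

Iterating Corollary 5 with $E=T$ gives
$$(\Omega^1)^{\otimes_Fn}\cong\Gamma(T^{\otimes n}),\qquad \Gamma(T^{\otimes n})\otimes_F\mathcal V\cong\operatorname{Hom}_K(T^{\otimes n},M).\tag{7}$$
By (S2), $W_n$ is a direct summand of $T^{\otimes n}$. Hence $\Omega^n\otimes_F\mathcal V\cong C^n(M)$. The last assertion of the corollary shows that $C^n(M)$ is spanned by products $Db_1\cdots Db_n\cdot s$ with $b_1,\dots,b_n\in F$ and $s\in\mathcal V$.

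Since $s\in\mathcal V$ is $K$-invariant, (3) gives the ordinary product rule
$$x(\varphi s)=(x\varphi)s+\varphi(xs)\qquad(x\in T,\ \varphi\in O).\tag{8}$$
For $\omega\in\Omega^n$, this says
$$D(\omega s)=D\omega\cdot s+(-1)^n\omega\cdot Ds.\tag{9}$$
Apply $D$ to (9), and use (9) again with $D\omega$ in place of $\omega$. Since $D^2=0$, we obtain
$$D(\omega\cdot Ds)=D\omega\cdot Ds .$$
Taking $V=\mathbb C$ and iterating gives $D(\omega\zeta)=D\omega\cdot\zeta$ for $\zeta=Db_1\cdots Db_r$. In particular $D\zeta=0$. For general $V$, formula (9) now yields
$$D(\omega\zeta s)=D\omega\cdot\zeta s+(-1)^{n+r}\omega\zeta\cdot Ds=D\omega\cdot\zeta s+(-1)^n\omega\cdot D(\zeta s).$$
The elements $\zeta s$ span $C^r(M)$, so (a) follows.

### 5.2. Part (b)

The case $V=\mathbb C$ of §5.1 shows that $\Omega$ is a differential graded algebra generated by $F$ and $DF$. By (7), it is the quotient of the tensor algebra of the $F$-bimodule $\Omega^1$ by the maps vanishing on the $W_n$.

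By definition, $W_n$ is the kernel of
$$T^{\otimes n}\to\bigoplus_{a+b=n-2}T^{\otimes a}\otimes N_2\otimes T^{\otimes b}.$$
By (S2), a $K$-linear map vanishing on $W_n$ factors through this map. Corollary 5, for $E=T$ and $E=N_2$, then shows that the ideal of relations of $\Omega$ is generated by the maps $g\circ\mu$ with $g\in\Gamma(N_2)$.

Extend such a $g$ by zero to $E=T\oplus N_2$. By Corollary 5, $g(u)=\sum(ub_i)a_i$ with $a_i,b_i\in F$. Thus $\sum(xb_i)a_i=0$ for all $x\in T$. Applying $y\in T$ and using (8) gives
$$g(yx)+\sum(xb_i)(ya_i)=0 .$$
In other words,
$$\sum Db_i\cdot a_i=0\qquad\text{and}\qquad g\circ\mu=-\sum Db_i\otimes Da_i .$$

Let $\Omega'$ be any differential graded algebra extending $D:F\to\Omega^1$. Differentiating the first relation in $\Omega'$ shows that $g\circ\mu$ maps to zero there. So the map from the tensor algebra to $\Omega'$ factors through $\Omega$. The resulting map is unique and commutes with the differentials, as one checks on the generators $F$ and $DF$. This proves maximality.

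The Heckenberger–Kolb complex is by definition the maximal prolongation of a first-order calculus. The tangent space of that calculus is the $d$-dimensional space of functionals on $F$ spanned by root vectors with weights in $\Xi$. Its one-forms are the $K$-linear maps from this space to $O$, and the differential of $b$ is $x\mapsto xb$ [CDO, §4.1 and Definition 4.3]. The root vectors lie in $P_1=TK$, so they define functionals in the image of $T$. Since $\dim T=d$, the tangent space is $T$. That first-order calculus is therefore ours.

### 5.3. Part (c)

By (S2), the functors $V\mapsto C^n(O\otimes V)$ are exact. Their cohomology is thus a $\delta$-functor with values in $O$-comodules. Since $K$ and $T$ generate $P$, its degree zero term is $(O\otimes V)^P=\operatorname{Ind}V$. It suffices to show that the higher terms vanish when $V$ is injective.

By Lemma 1, $X_n=P\otimes_KW_n$ is identified with $\bigoplus_mX_{n,m}$. The differential becomes $p\otimes w\otimes x\mapsto px\otimes w$, which is well defined by (1) and is $P$-linear. We have $C^n(M)=\operatorname{Hom}_P(X_n,M)$, and $D$ is composition with $\pm\partial$.

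Let $V$ be injective, and let $z:X_r\to O\otimes V$ be a cocycle with $r\ge1$. Its image is finitely generated and integrable, hence finite-dimensional. So it lies in $A\otimes V$ for some finite-dimensional $P$-submodule $A\subset O$. The module $A\otimes V$ is injective among integrable modules, because
$$\operatorname{Hom}_P(-,A\otimes V)\cong\operatorname{Hom}_P(A^*\otimes-,V).$$

The image of $z$ has only finitely many weights. So for some $\ell$, the map $z$ kills all weight spaces of degree greater than $\ell$. Divide each $X_n$ by its submodule of degrees greater than $\ell$. By Lemma 3, this gives a complex $\bar X$ of finite-dimensional integrable $P$-modules that is exact at $\bar X_r$.

The cocycle $z$ therefore factors through $\partial\bar X_r\subset\bar X_{r-1}$. By injectivity, the resulting map extends to $\bar X_{r-1}$. Hence $z$ is a coboundary. ∎

## 6. Comparison with Tanisaki's formulas

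This section is not used in the proof above. It matches notation and recovers the auxiliary results of [T].

**Notation.** A right module $V$ in [T] becomes a left module by $pv=vS(p)$. The space $\mathfrak m_{J,q}$ on which his complex is built is a $d$-dimensional adjoint $K$-submodule containing $e$, so it is $T$. His exterior algebra is $\Lambda=\bigoplus W_n^*$, with $(a\wedge b)(w\otimes w')=b(w)a(w')$. Thus $C(M)=(M\otimes\Lambda)^K$.

Let $\xi_i$ be the basis dual to $x_i$. His differential is
$$\nabla(m\otimes a)=\sum_i x_im\otimes\xi_i\wedge a,$$
which equals $(-1)^nD$ on $C^n(M)$. It squares to zero on all of $M\otimes\Lambda$, for the same reason as $D$. Rescaling degree $n$ by $(-1)^{n(n-1)/2}$ turns $D$ into $\nabla$. It turns (2) into his product formula for invariant tensors,
$$\Bigl(\sum\varphi\otimes a\Bigr)\Bigl(\sum m\otimes b\Bigr)=(-1)^{nr}\sum\varphi m\otimes b\wedge a\qquad(a\in\Lambda^n,\ b\in\Lambda^r).\tag{10}$$

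**The calculus on $O$** ([T, Theorem 3.9]). The coaction $x\mapsto x'\otimes x''$ gives a right $O$-action $(a\varphi)(x)=a(x')\langle\varphi,x''\rangle$ on $T^*$. If $\sum yx=0$, the bidegree $(2,0)$ part of its coproduct is $\sum y'x'\otimes y''x''=0$. So the action respects the quadratic relations, and $\Lambda$ is a right $O$-module algebra.

Give $O\otimes\Lambda$ the smash product
$$(\varphi\otimes a)(\psi\otimes b)=\varphi\psi_{(1)}\otimes(a\psi_{(2)})\wedge b .$$
Then (3) says that $\nabla(\varphi\theta)=\nabla\varphi\cdot\theta+\varphi\nabla\theta$ for $\varphi\in O$. Applying $\nabla$ gives $\nabla(\nabla\varphi\cdot\theta)=-\nabla\varphi\cdot\nabla\theta$.

We have $S(\varphi_{(1)})\nabla\varphi_{(2)}=1\otimes\varphi|_T$, and $O\to T^*$ is surjective by the proof of Lemma 4. So $O$ and $\nabla O$ generate the smash product, and the two preceding identities give the Leibniz rule.

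Left $O$-covariance is immediate from the formulas. The map $\nabla$ is $K$-linear, being built from the $K$-linear maps $\mathbb C\to T\otimes T^*$, $\varphi\otimes x\mapsto x\varphi$ and $\wedge$. The left action $O\otimes(O\otimes\Lambda)\to O\otimes\Lambda$ is also $K$-linear. Left multiplication by $\varphi_0\nabla\varphi_1\cdots\nabla\varphi_n$ is the operator $\varphi_0[\nabla,\varphi_1]\cdots[\nabla,\varphi_n]$, so the whole product is $K$-linear. This proves the bicovariance asserted in [T].

**Its restriction to $\Omega$** ([T, Proposition 5.2]). The algebra $O$ acts on $\Lambda$ through restriction to $K$, so $F$ acts by the counit. Hence the smash product and (10) give the same right multiplication by $b\in F$. By the Leibniz rule, they give the same right multiplication by $\nabla b$. These elements generate $\Omega$, so the two products agree there.
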